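# A short proof of the Kidwai–Osuga formulas for the refined Weber and Whittaker curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kidwai and Osuga expressed the free energies and Voros coefficients of refined topological recursion on the Weber and Whittaker curves through Bernoulli polynomials and refined BPS invariants. We give a short proof of their theorem for all values of the parameters. One contour estimate replaces their main analytic lemma. A polynomial identity replaces both the refined variational formula and the difference equation for the free energy.

## 1. Introduction

**Known results.** For the unrefined recursion, Iwaki, Koike and Takei [IKT] computed the free energies of the hypergeometric spectral curves by comparing them with Voros coefficients. Kidwai and Osuga [KO2, Theorem 1.1] obtained the refined formulas for the Weber, Whittaker, degenerate Bessel and Airy curves. Later papers [CGGO, FO] quote the Weber formula from them, and I know of no other proof of their theorem. Their proof uses:

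1. a continuity lemma for iterated integrals of the correlators, proved by an induction over all partial integrals [KO2, Lemma 4.1], which they describe as the main technical hurdle;
2. the refined variational formula, a main theorem of [O2];
3. the unstable free energies $F_0,F_{1/2},F_1$ and a difference equation for the total free energy;
4. the quantum curve theorem of [KO1];
5. contiguity relations for Voros coefficients, for which they refer to similar arguments in the literature.

**What is new.** The theorem is theirs. The proof given here rests on two new observations.

* There is a strip on the curve, joining the two poles of $y\,dx$, that is disjoint from its image under the sheet involution. On this strip the recursion is a single contour integral. Estimating it shows that the correlators decay exponentially (Lemma 1). Their iterated integrals therefore converge absolutely, and item 1 reduces to dominated convergence.
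* Each Voros coefficient is a polynomial in the free parameter $\nu$ of the wave function. This polynomial already determines the period $\int_\alpha\omega_{g,1}$, which is $(2-2g)F_g/m$. So items 2 and 3 are not needed.

Items 4 and 5 are proved below rather than quoted, by known methods. Integrating loop equations to obtain a Riccati equation follows [BE, IKT, KO1], and the ladder argument is that of Takei [T] and Koike–Takei [KT]. The only result on refined recursion that we use is the basic structure theorem (A) below, which also underlies the definitions in [KO2].

## 2. Definitions and statement

Fix $b=\beta^{1/2}\in\mathbb C^*$, $m\in\mathbb C^*$ and $\mu\in\mathbb C$, and put $Q=b-b^{-1}$. Let $\Sigma\cong\mathbb P^1$ be the curve $y^2=U(x;m)$, with the following data.

| curve | $U(x;m)$ | $\rho(x)$ | $E$ |
|---|---|---|---|
| Weber | $x^2/4-m$ | $1$ | $\{0\}$ |
| Whittaker | $1/4+m/x$ | $-x$ | $\{-1,1\}$ |

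In both cases $\partial_mU=-1/\rho$. Let $\sigma$ be the sheet involution and $\mathcal R$ the set of its two fixed points. The poles $\infty_\pm$ of $y\,dx$ are labelled so that the residues are $\pm m$.

**The recursion** [KO2, §2]. Let $B=dz_0dz_1/(z_0-z_1)^2$ and $\eta_p(p_0)=\int_{\sigma p}^pB(p_0,\cdot)$. Put
$$\omega_{0,1}=y\,dx,\qquad \omega_{0,2}(p_0,p_1)=-B(\sigma p_0,p_1),\qquad \omega_{\frac12,1}=\frac Q2\Big(-\frac{dy}y+\mu\,\eta_{\infty_+}\Big).$$
Write $J=(p_1,\dots,p_n)$, $J_0=(p_0,J)$, $\hat J_i=J\setminus\{p_i\}$, $x=x(p)$ and $x_i=x(p_i)$. For $g\in\frac12\mathbb Z_{\ge0}$ and $2g+n\ge2$,
$$\omega_{g,n+1}(p_0,J)=-\sum_{a\in\mathcal R\cup\sigma J_0\cup\{\infty_+\}}\operatorname*{Res}_{p=a}\frac{\eta_p(p_0)}{2\omega_{0,1}(p)}\,\mathrm{Rec}_{g,n+1}(p,J),\tag{1}$$
where
$$\begin{aligned}\mathrm{Rec}_{g,n+1}(p,J)={}&\sum_{i=1}^n\frac{dx\,dx_i}{(x-x_i)^2}\,\omega_{g,n}(p,\hat J_i)+\sum^{*}_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}\omega_{g_1,|J_1|+1}(p,J_1)\,\omega_{g_2,|J_2|+1}(p,J_2)\\&+\omega_{g-1,n+2}(p,p,J)+Q\,dx\;d_p\frac{\omega_{g-\frac12,n+1}(p,J)}{dx}.\end{aligned}$$
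The star omits terms containing $\omega_{0,1}$. We use the following result [KO1, Theorem 1.1].

> **(A)** For $2g-2+n>0$, the multidifferential $\omega_{g,n}$ is symmetric and residue-free. It has poles only where some $p_i\in\mathcal R$ or some $p_i=\sigma p_j$.

For $g>1$, and a local primitive $\Phi$ of $\omega_{0,1}$, the *free energy* is
$$F_g=\frac1{2-2g}\sum_{a\in\mathcal R}\operatorname*{Res}_{a}\Phi\,\omega_{g,1}.$$
The Airy curve $y^2=x$ and the degenerate Bessel curve $y^2=1/(4x)$ have the same definitions, with two changes: $\infty_+$ and the $\mu$-term are absent, and $F_g$ uses only the ramification point over $x=0$.

**Voros coefficients.** Choose $\nu_\pm\in\mathbb C$ with $\nu_++\nu_-=1$, and put $\nu=\nu_+-\nu_-$. The wave function is $\psi=\exp\sum_{k\ge-1}\hbar^kS_k$, where for $k\ge1$
$$S_k(p)=\sum_{\substack{2g-2+n=k\\ n\ge1}}\frac1{b^n\,n!}\int_{D(p)^n}\omega_{g,n},\qquad \int_{D(p)}=\nu_+\int_{\infty_+}^p+\;\nu_-\int_{\infty_-}^p .$$
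Let $\alpha$ be a path from $\infty_-$ to $\infty_+$ avoiding $\mathcal R$. The *Voros coefficients* are
$$V_k=\frac12\int_\alpha(dS_k-\sigma^*dS_k),\qquad k\ge1.$$

**Bernoulli polynomials.** These are defined by
$$\frac{w^Ne^{tw}}{\prod_{i=1}^N(e^{a_iw}-1)}=\sum_{k\ge0}B_{N,k}(t\,|\,a_1,\dots,a_N)\frac{w^k}{k!}.$$
Integrating this in $t$ gives
$$\int_t^{t+a_1}B_{1,k}(\tau|a_1)\,d\tau=t^k,\qquad \int_t^{t+a_2}B_{2,k}(\tau|a_1,a_2)\,d\tau=B_{1,k}(t|a_1).\tag{2}$$
We will use the following fact twice. It is clear from leading coefficients.

> **(B)** For fixed $a\ne0$, a polynomial $f$ is determined by the function $t\mapsto\int_t^{t+a}f$.

**Theorem** (Kidwai–Osuga). *Put*
$$s=\frac{\mu Q}2-\frac{\nu}{2b},\qquad C_k=\frac{(-1)^{k+1}}{k(k+1)\,m^k}.$$
*For the Weber and Whittaker curves, all $k\ge1$ and all $g\in\frac12\mathbb Z$ with $g>1$,*
$$V_k=C_k\sum_{j\in E}B_{1,k+1}\Big(\frac b2+s+\frac{jQ}2\,\Big|\,b\Big),\tag{3}$$
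$$F_g=\frac{(-1)^{2g}\,m^{2-2g}}{2g(2g-1)(2g-2)}\sum_{j\in E}B_{2,2g}\Big(\frac{(1+\mu+j)Q}2\,\Big|\,b,-b^{-1}\Big).\tag{4}$$
*For the Airy and degenerate Bessel curves, $F_g=0$ for $g>1$.*

This is [KO2, Theorem 1.1] with the sums over the charge lattice written out. For Weber and Whittaker the active classes are $\pm\gamma$. They have central charge $\pm2\pi im$, quantum correction $\pm\pi i\mu Q$, and
$$\Omega(\pm\gamma)=\sum_{j\in E}t^j,\qquad\nu(\pm\gamma)=\pm\nu,\qquad\langle\pm\gamma,\alpha\rangle=\pm1 .$$
The two classes contribute equally, because $E=-E$ and $B_{N,k}(\sum a_i-t)=(-1)^kB_{N,k}(t)$. For the other two curves the lattice is zero and there are no Voros coefficients.

Until the last paragraph of the proof, $\Sigma$ is the Weber or the Whittaker curve.

## 3. The correlators decay on a strip

Choose the global coordinate $z=e^u$ on $\Sigma$ given by
$$\begin{array}{llll}\text{Weber:}&x=2\sqrt m\cosh u,&y=\sqrt m\sinh u,&\omega_{0,1}=m(\cosh2u-1)\,du;\\[2pt] \text{Whittaker:}&x=-2m(1+\cosh u),&y=-\tfrac12\tanh\tfrac u2,&\omega_{0,1}=m(\cosh u-1)\,du.\end{array}$$
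Then $\sigma u=-u$, $\mathcal R=\{0,\pi i\}$, and $\infty_\pm$ is $\operatorname{Re}u=\pm\infty$. Also $dx/du=2\rho y$, so $\rho y\sim\pm x/2$ at $\infty_\pm$. Direct calculation gives
$$\omega_{0,2}=\frac{du_0\,du_1}{4\sinh^2\frac{u_0+u_1}2},\qquad \eta_p(p_0)=\frac{\sinh u\;du_0}{\cosh u_0-\cosh u}=\frac{(\rho y)(p)}{(\rho y)(p_0)}\,\frac{dx_0}{x_0-x}.\tag{5}$$

At $\infty_\pm$, Rec has at most a double pole and $\omega_{0,1}$ has at least a double pole. Hence the form in (1) has poles only in $\mathcal R\cup J_0\cup\sigma J_0$. The residue theorem turns (1) into (compare [O1])
$$\omega_{g,n+1}(p_0,J)=\sum_{a\in J_0}\operatorname*{Res}_{p=a}\frac{\eta_p(p_0)}{2\omega_{0,1}(p)}\,\mathrm{Rec}_{g,n+1}(p,J).\tag{6}$$

Let $\mathbb S=\{0<\operatorname{Im}u<\pi\}$ and write $\omega_{g,n}=w_{g,n}\,du_1\cdots du_n$. Since $\mathbb S$ is disjoint from $\sigma\mathbb S$ and from $\mathcal R$, every $w_{g,n}$ is holomorphic on $\mathbb S^n$.

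Put $\|u_1,\dots,u_n\|=\max_i|\operatorname{Re}u_i|$. All estimates below are uniform when the imaginary parts stay in a compact subset of $(0,\pi)$. Call $f(u,J)$ *tame* if
$$f(u,J)=O\big(e^{(\|u\|-\|u,J\|)/2}\big).$$
Tame functions are bounded. A product $f_1(u,J_1)f_2(u,J_2)$ of tame functions is tame: apply the estimate to the factor containing the largest variable, and use boundedness of the other. By Cauchy's estimate, $\partial_u$ preserves tame holomorphic functions.

**Lemma 1.** *Every $w_{g,n}$ except $w_{0,1}$ is tame. If $2g-2+n>0$, then $w_{g,n}(J)=O(e^{-\|J\|/2})$.*

*Proof.* We have $|\sinh t|\asymp e^{|\operatorname{Re}t|}$ when $\operatorname{Im}t$ stays away from $\pi\mathbb Z$. So $w_{0,2}$ is tame by (5). The function $w_{1/2,1}$ is bounded, hence tame. The second assertion implies tameness in all remaining cases, and we prove it by induction on $2g+n$.

Let the imaginary parts of $u_0,\dots,u_n$ lie in a compact subset of $(\theta,\pi-\theta)$, with $\theta>0$. The only poles in $\mathbb S$ of the form in (6) are the points of $J_0$, and the form is regular at $\infty_\pm$. So (6) is $1/2\pi i$ times its integral over the two lines bounding $\{\theta<\operatorname{Im}u<\pi-\theta\}$. On these lines
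$$|\cosh u-\cosh u_i|=2\Big|\sinh\frac{u+u_i}2\,\sinh\frac{u-u_i}2\Big|\asymp e^{\|u,u_i\|}.$$
Therefore the coefficients of $\eta_p(p_0)$ and of
$$\frac{dx\,dx_i}{(x-x_i)^2}=\frac{\sinh u\,\sinh u_i}{(\cosh u-\cosh u_i)^2}\,du\,du_i$$
are tame there. The correlators in Rec are tame by induction. So is the last term of Rec, whose coefficient is $Q(\partial_u-\coth u)w_{g-1/2,n+1}$.

Thus $\eta\cdot\mathrm{Rec}$ is tame in $(u,J_0)$. Since $1/w_{0,1}=O(e^{-\|u\|})$, the integrand is $O(e^{-\|u\|/2}e^{-\|J_0\|/2})$. Integrating in $u$ gives the claim. ∎

From now on $\alpha$ is the line $\operatorname{Im}u=\pi/2$, and all integrals are taken along $\alpha$. We check in §5 that $V_k$ does not depend on this choice. By Lemma 1, $\omega_{g,n}$ is absolutely integrable on $\alpha^n$ whenever $2g-2+n>0$.

## 4. The Riccati equation

The function $x$ is a coordinate on $\mathbb S$; a prime denotes $\partial_x$. Write $\omega_{g,n}=W_g(x_1,\dots,x_n)\,dx_1\cdots dx_n$. For $x,\xi$ on $\alpha$, define
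$$\Pi(x,\xi)=\sum_{g,n\ge0}\frac{\hbar^{2g+n}}{b^n\,n!}\int_{D(\xi)^n}W_g(x,J)\,dx_1\cdots dx_n,\qquad P(x)=\Pi(x,x)=\sum_{k\ge0}\hbar^kP_k .$$
By tameness these integrals converge absolutely and may be differentiated in $x$ and $\xi$. We have $P_0=y$, and symmetry gives $b\,dS_k=P_{k+1}\,dx$ for $k\ge1$.

**Lemma 2.** *The series $P$ satisfies*
$$P^2+\hbar b\,P'+\frac\hbar b\,\frac{\rho'}\rho\,P=U(x;m+\hbar s).\tag{7}$$

*Proof.* For all $g,n\ge0$ we have the loop equation
$$\begin{aligned}&\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}W_{g_1}(x,J_1)W_{g_2}(x,J_2)+W_{g-1}(x,x,J)+Q\,\partial_xW_{g-\frac12}(x,J)\\&\quad+\sum_{i=1}^n\partial_{x_i}\left[\frac{\rho(x)W_g(x,\hat J_i)-\rho(x_i)W_g(x_i,\hat J_i)}{\rho(x)\,(x-x_i)}\right]=\delta_{n,0}\Big(\delta_{g,0}\,U-\delta_{g,\frac12}\,\frac{\mu Q}{2\rho}\Big).\end{aligned}\tag{8}$$
For $2g+n\ge2$ this is (6), with the residues evaluated using (5): the pole at $p_0$ is simple, and the pole at $p_i$ comes only from the factor $(x-x_i)^{-2}$. The cases $(g,n)=(0,0)$ and $(\frac12,0)$ follow from the definitions and $\eta_{\infty_+}=-du=-dx/(2\rho y)$. The case $(0,1)$ is the identity
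$$d_{p_1}\eta_{p_1}(p)=2\omega_{0,2}(p,p_1)+\frac{dx\,dx_1}{(x-x_1)^2},$$
which follows from (5).

Fix $x$ on $\alpha$. We multiply (8) by $\hbar^{2g+n}/(b^nn!)$, integrate over $D(x)^n$, and sum over $g$ and $n$. The first three terms give
$$P^2+\hbar b\,\partial_2\Pi+\hbar Q\,\partial_1\Pi,$$
where $\partial_1,\partial_2$ act on the two arguments of $\Pi$, evaluated at $(x,x)$.

For the fourth term, suppose first that $(g,n)\ne(0,1)$, and express the differentials $dx_l$, $l\neq i$, in the coordinates $u_l$. Then the square bracket is holomorphic and $O(e^{-\|J\|/2})$. For $|u_i-u|\ge1$ this follows from tameness, because $|x-x_i|\asymp e^{\|u_i\|}$ and $\rho(x_i)\,du_i/dx_i$ is bounded. For $|u_i-u|<1$ it then follows from the maximum principle. The $u_i$-derivative obeys the same bound by Cauchy's estimate. So we may integrate in $x_i$ first, and there is no boundary term at $\infty_\pm$.

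If $(g,n)=(0,1)$, the bracket tends to $\pm1/(2\rho(x))$ at $\infty_\pm$, since $\rho y\sim\pm x/2$ there. In all cases its value at $x_i=x$ is $(\partial_x+\rho'/\rho)W_g(x,\hat J_i)$. The fourth term therefore gives
$$\frac\hbar b\Big(\partial_1\Pi+\frac{\rho'}\rho P-\frac\nu{2\rho}\Big).$$
Now use $Q+b^{-1}=b$, $\;P'=\partial_1\Pi+\partial_2\Pi$ and $U(x;m)-\hbar s/\rho=U(x;m+\hbar s)$. ∎

Equation (7) is the Riccati form of the quantum curve. The equations displayed in [KO2, Theorem 2.8] (arXiv version) differ from it in the $\mu$ and $\nu$ terms. These appear to be misprints, since Lemma 4.4 and Theorem 1.1 there use the same combination $m+\hbar s$ as we do.

## 5. The Voros coefficients

Equation (7) determines $P$ from $P_0=y$:
$$2yP_k=-bP_{k-1}'-\frac{\rho'}{b\rho}P_{k-1}-\sum_{0<i<k}P_iP_{k-i}-\delta_{k,1}\frac s\rho\qquad(k\ge1).$$
By induction, each $P_k$ with $k\ge1$ is polynomial in $s$ and rational on $\Sigma$, with poles only in $\mathcal R$. At $\infty_\pm$ we have $P_1=O(x^{-1})$, and $P_k=O(x^{-2})$ for $k\ge2$.

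**Step 1: removing the odd part.** The form $dS_k-\sigma^*dS_k$ is $\sigma$-odd and has poles only at fixed points of $\sigma$. So it has no residues, and $V_k$ does not depend on the path.

The series $\sigma^*P$ also solves (7). Subtracting the two equations gives
$$P+\sigma^*P=-\hbar b\,\partial_x\log\frac{P-\sigma^*P}{2y}-\hbar\Big(b\frac{y'}y+\frac{\rho'}{b\rho}\Big).$$
The coefficients of the logarithm vanish at $\infty_\pm$. So for $k\geq 1$ the even part of $P_{k+1}\,dx$ integrates to zero, and
$$V_k=\int_\alpha dS_k=\frac1b\int_\alpha P_{k+1}\,dx.\tag{9}$$
In particular $V_k=V_k(s)$ is a polynomial in $s$.

**Step 2: scaling.** Equation (7) involves $m$ and $s$ only through $m+\hbar s$. Hence $\partial_sP=\hbar\,\partial_mP$ at fixed $x$. It is also invariant under
$$(x,P,m,\hbar)\mapsto(tx,\;t^{r-1}P,\;t^rm,\;t^r\hbar),$$
where $r=2$ for Weber and $r=1$ for Whittaker. Euler's identity gives
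$$m\,\partial_sP_{k+2}=m\,\partial_mP_{k+1}=-kP_{k+1}-\tfrac1r(xP_{k+1})'.$$
Integrating over $\alpha$, we get
$$m\,\frac{dV_{k+1}}{ds}=-k\,V_k\qquad(k\ge1).\tag{10}$$

**Step 3: the ladder.** Put $\vartheta=\hbar b\rho\,\partial_x$ and $q=\rho P-\hbar Q\rho'/2$. Then (7) becomes
$$\vartheta q+q^2=\rho^2\,U(x;m+\hbar s)+(\hbar Q\rho'/2)^2.$$
Let $P_\pm$ and $q_\pm$ be the series with $s$ replaced by $s\pm b/2$. Set
$$c=m+\hbar s,\qquad A=\frac x2-\rho'c,\qquad N=\prod_{j\in E}\Big(c+\frac{j\hbar Q}2\Big).$$
For both curves, substitution shows that the equations for $q_\pm$ are
$$\vartheta q_\pm+q_\pm^2=A^2\mp\vartheta A-N.$$

Let $L=A+q_+$. Its $\hbar^0$-coefficient satisfies $L_0\sim x$ at $\infty_+$, so $L$ is an invertible series. The equation for $q_+$ says $\vartheta L=L(A-q_+)-N$. Hence
$$\tilde q:=A-N/L=q_++\vartheta L/L,$$
and
$$\vartheta(A-\tilde q)=-\frac NL\,\frac{\vartheta L}L=(A-\tilde q)(L-A-\tilde q)=N-A^2+\tilde q^{\,2}.$$
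So $\tilde q$ solves the equation for $q_-$. Both have leading term $\rho y$, so $\tilde q=q_-$. This means
$$P_--P_+=\hbar b\,\partial_x\log L.\tag{11}$$

The coefficients of positive powers of $\hbar$ in $A$ and $q_\pm$ are bounded at $\infty_\pm$. Hence $L/L_0\to1$ coefficientwise at $\infty_+$. At $\infty_-$ the same argument applies to $N/L=A-q_-$, whose leading coefficient is $\sim x$ there. So $L/L_0\to N/N|_{\hbar=0}$ at $\infty_-$.

Remove the term $\hbar b\,\partial_x\log L_0$ of order $\hbar$ from (11), and integrate over $\alpha$. By (9),
$$\sum_{k\ge1}\hbar^k\Big(V_k\big(s+\tfrac b2\big)-V_k\big(s-\tfrac b2\big)\Big)=\sum_{j\in E}\log\Big(1+\frac\hbar m\big(s+\tfrac{jQ}2\big)\Big).$$
Take the coefficient of $\hbar^{k+1}$ and apply (10):
$$\int_{s-b/2}^{s+b/2}V_k(\tau)\,d\tau=C_k\sum_{j\in E}\Big(s+\frac{jQ}2\Big)^{k+1}.$$
By (2) and (B), this proves (3).

## 6. The free energies

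**Step 1: the periods.** For $2g-2+n>0$ let $c_{g,n}=\int_{\alpha^n}\omega_{g,n}$. Define
$$H_k(\tau)=\sum_{\substack{2g-2+n=k\\n\ge1}}c_{g,n}\frac{\tau^{n-1}}{(n-1)!}.$$
This polynomial does not depend on $\nu$.

As $p\to\infty_+$ along $\alpha$, the integral $\int_{D(p)}$ becomes $\nu_-\int_\alpha$. As $p\to\infty_-$, it becomes $-\nu_+\int_\alpha$. By Lemma 1 and dominated convergence, these limits can be taken in all $n$ variables at once. So (9) gives
$$V_k=\sum_{\substack{2g-2+n=k\\n\ge1}}c_{g,n}\,\frac{\nu_-^n-(-\nu_+)^n}{b^n\,n!}=\int_{(\nu_--1)/b}^{\nu_-/b}H_k(\tau)\,d\tau .$$
On the other hand, put $t_j=(1+\mu+j)Q/2$. The argument of the Bernoulli polynomial in (3) is $t_j+\nu_-/b$. So (2) and (3) give
$$V_k=-C_k\sum_{j\in E}\int_{(\nu_--1)/b}^{\nu_-/b}B_{2,k+1}(t_j+\tau\,|\,b,-b^{-1})\,d\tau .$$
Both formulas hold for every $\nu_-\in\mathbb C$. By (B), the two integrands are equal. Setting $\tau=0$ and $k=2g-1$, we obtain
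$$\int_\alpha\omega_{g,1}=-C_{2g-1}\sum_{j\in E}B_{2,2g}(t_j\,|\,b,-b^{-1}).\tag{12}$$

**Step 2: from the period to $F_g$.** Let $g>1$. By (A), $\omega_{g,1}=df$ for a rational function $f$ with poles only in $\mathcal R$. Integration by parts and the residue theorem give
$$(2-2g)F_g=-\sum_{a\in\mathcal R}\operatorname*{Res}_af\,\omega_{0,1}=\sum_\pm\operatorname*{Res}_{\infty_\pm}f\,\omega_{0,1}.$$
By (6), $2\,\omega_{0,1}\,\omega_{g,1}=-\mathrm{Rec}_{g,1}$. The right side has at most a simple pole at $\infty_\pm$, because for $g>1$ it contains neither the square nor the derivative of $\omega_{1/2,1}$. The function $f-f(\infty_\pm)$ vanishes at $\infty_\pm$ to one order more than $\omega_{g,1}$. Hence $(f-f(\infty_\pm))\,\omega_{0,1}$ is regular there, and
$$(2-2g)F_g=m\big(f(\infty_+)-f(\infty_-)\big)=m\int_\alpha\omega_{g,1}.$$
Together with (12), this proves (4).

**The Airy and degenerate Bessel curves.** Here we use the scaling argument of [KO2, Appendix B]. Take $x=z^2$, and $y=z$ or $y=1/(2z)$. We may choose $\Phi$ to be a multiple of $z^d$, with $d=3$ or $d=1$ respectively.

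Pullback by $z\mapsto tz$ multiplies $\omega_{0,1}$ by $t^d$. It preserves $\omega_{0,2}$, $\omega_{1/2,1}$, $\eta$ and the operations in Rec. By induction it multiplies $\omega_{g,n}$ by $t^{d(2-2g-n)}$, and so it multiplies $\Phi\,\omega_{g,1}$ by $t^{d(2-2g)}$. The residue at $z=0$ is invariant under this pullback, so it vanishes for $g>1$. This completes the proof of the theorem. ∎
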